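\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\as}{\alpha_s}
\newcommand{\aEW}{\alpha_{\mathrm{EW}}}
\newcommand{\mZ}{m_{\mathrm Z}}
\newcommand{\Ci}{C_{\mathrm{in}}}
\newcommand{\Co}{C_{\mathrm{out}}}
\newcommand{\Htot}{H_{T,\mathrm{tot}}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\order}[1]{\mathcal{O}(#1)}
\newcommand{\Iin}{\int_{\mathrm{in}}}
\newcommand{\Iout}{\int_{\mathrm{out}}}
\DeclareMathOperator{\artanh}{artanh}

\title{Giant QCD $K$-factors to all orders near threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The scalar sum of jet transverse momenta, $H_T$, in Z+jet events has a
  giant NLO $K$-factor and a further large correction at NNLO. We resum
  its distribution near partonic threshold, at NNLL accuracy, with full
  colour and jet-radius dependence. This gives all leading-power
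  threshold logarithms at N$^3$LO and the four highest ones at each
  later order. The leading-jet $p_t$ and the total effective mass, which
  also have giant $K$-factors, are resummed at NLL. The $H_T$ result
  applies to dijet events as well. In both processes, summing over all
  jets rather than the two hardest introduces a large soft-gluon
  constant, which we calculate analytically.
\end{abstract}

\tableofcontents

\section{Introduction}

Many searches at the LHC look for an excess of events in the tail of a
variable that measures the overall hardness of a collision. The
production of a Z boson with jets is among the backgrounds, and in these
tails its perturbative series can behave very badly.

Rubin, Salam and Sapeta~\cite{RSS}, building on
refs.~\cite{BauerLange,Denner}, studied three such variables: the
transverse momentum $p_{t,j1}$ of the hardest jet, the scalar sum $H_T$
of all jet transverse momenta (their $H_{T,\mathrm{jets}}$), and
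$\Htot=H_T+p_{t,\mathrm Z}$. The ratio of next-to-leading order (NLO) to
leading order (LO) reaches $4$--$6$ for $p_{t,j1}$ and approaches $100$
for $H_T$. The cause is a change of topology. At LO, $\as\aEW$, the Z
recoils against one parton. From NLO onwards two partons can recoil
against each other and radiate a soft or collinear Z. We call these the
Born and dijet topologies.

The LoopSim method of ref.~\cite{RSS} estimates the NNLO term by merging
NLO calculations of different multiplicities. For $H_T$ it gave a
further factor of $1.7$--$2$. Similar behaviour was found in pure dijet
events, where the series for $H_T$ did not settle down, although the
series for the sums over the two or three hardest jets did. The authors
suggested that repeated initial-state radiation is responsible, and left
the question open.

Z+jet production has since been calculated in full at
NNLO~\cite{NNLO1,NNLO2}. For the dominant topology, however, this is only
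the first correction. The size of the N$^3$LO term for $H_T$ was
discussed in ref.~\cite{BLP}, where a comparison with merged parton
showers suggested that it is not large. The three-loop amplitudes
obtained recently~\cite{ThreeLoop} belong to the Born topology, so they
do not decide the matter.

The usual way to reach all orders for a steeply falling spectrum is
threshold resummation. It is available for dijet masses and inclusive
jets~\cite{KOS,dFV}, for a boson at large $p_t$~\cite{BS,BLS}, and for a
hard boson with a specified number of hard jets~\cite{BDH,LMP}. Two
things prevent us from applying these results to $H_T$. Its threshold is
reached by events with any number of jets, and the Z does not take part
in the hard scattering. Other related resummations concern different
limits: a jet veto, which removes the dijet topology~\cite{BFL}, or a
small accompanying transverse energy~\cite{PSW}. We know of no threshold
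resummation for $H_T$, with or without a Z.

This article supplies one. Section~\ref{sec:method} derives the main
result, eq.~(\ref{eq:master}), which has next-to-next-to-leading
logarithmic (NNLL) accuracy, and section~\ref{sec:checks} checks it. In
section~\ref{sec:Z} we extract the N$^3$LO logarithms for Z+jet and
extend the resummation to $p_{t,j1}$ and $\Htot$. In
section~\ref{sec:jets} we return to the question of why it matters how
many jets enter the sum. All results are analytic and apply to the
partonic cross section near threshold.

\section{The resummation method}
\label{sec:method}

We use anti-$k_t$ jets~\cite{antikt} with four-momentum recombination,
a fixed radius $R<\pi/2$ and no rapidity cut. The sum of the transverse
momenta of the $n\ge2$ hardest jets is $H_{T,n}$, and
$H_T=H_{T,\infty}$. The Z is on shell and is not clustered into jets. We
work to lowest order in $\aEW$, with $n_f$ massless quarks.

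Let $Q$ be the value of the observable, $\tau=Q^2/s$ and
$z=Q^2/\hat s$. Taking moments at fixed $Q$ gives
\begin{equation}
  \int_0^1 d\tau\,\tau^{N-1}\,Q^3\frac{d\sigma}{dQ}
  =\sum f_1(N+1)\,f_2(N+1)\,\omega(N),
  \qquad
  \omega(N)=\int_0^1 dz\,z^{N-1}\,Q^3\frac{d\hat\sigma}{dQ},
\end{equation}
where the $f_i$ are moments of $\overline{\text{MS}}$ parton
distributions and the sum is over incoming flavours. Threshold
corresponds to $N\to\infty$. We write
\begin{equation}
  a=\frac{\as}{\pi},\quad \bar N=Ne^{\gamma_E},\quad L=\ln\bar N,\quad
  \nu=\frac{2N}{Q},\quad
  \mu_j=\frac{Q}{\sqrt{2\bar N}},\quad \mu_s=\frac{Q}{\bar N}.
\end{equation}
At leading power $\omega(N)=2\hat s\int d\hat\sigma\,e^{-\nu D}$, where
$D=\sqrt{\hat s}-Q$ is the energy that the observable fails to count.

We take from the literature the leading-power factorisation of soft and
collinear radiation from a fixed-angle hard
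scattering~\cite{KOS,BDH,KS}: collinear radiation from different legs is
independent, and soft radiation couples to one Wilson line per leg. Our
task is to find which configurations dominate, and to show that $D$
separates into contributions from the different sectors.

\subsection{The pure QCD case}

\subsubsection{Which events reach threshold}
\label{sec:planar}

In the partonic centre-of-mass frame, energy conservation gives exactly
\begin{equation}
  \label{eq:D}
  D=\sum_{\text{counted jets}}\frac{p_z^2+m^2}{E+p_t}
   +\sum_{\text{everything else}}E .
\end{equation}
No term is negative, so each must be $\order{Q/N}$. Uncounted particles
are therefore soft. A counted jet can be hard, provided that it is light
and close to the transverse plane. For $H_T$ there can be any number of
such jets.

Consider $k$ jets with transverse momenta $p_i\gg Q/N$ and
$\sum p_i\simeq Q$. Their rapidities are small and contribute
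$\frac12\sum p_iy_i^2$ to $D$. Integrating over them, with longitudinal
momentum conserved, we get
\begin{equation}
  \label{eq:gauss}
  \int\prod_{i=1}^k dy_i\;\delta\Big(\sum_i p_iy_i\Big)\,
  e^{-(N/Q)\sum_i p_iy_i^2}
  =\frac{(\pi Q/N)^{(k-1)/2}}{\sqrt{Q\,p_1\cdots p_k}} .
\end{equation}
Each jet beyond the second thus costs a factor $(Q/Np_i)^{1/2}$. No
collinear singularity can compensate for it, because the jets are
separated by at least $R$. At any fixed order the soft singularities are
at most $dp_i/p_i$ times logarithms. The integral over $p_i$ therefore
converges as a power for $p_i\gg Q/N$.

It follows that the leading term has two hard jets, with all further
jets soft. Using the soft approximation for these makes a relative error
$p_i/Q$ in the integrand, and so an error $N^{-1/2}$ in the integral.
Extending $p_i$ to infinity makes an error of the same size, and creates
no new ultraviolet divergence. Here and below, power estimates hold
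order by order, up to logarithms.

\subsubsection{Factorisation}

Label the incoming partons $1,2$ and the outgoing ones $3,4$. Let the
outgoing transverse momenta lie along $\pm x$. Each hard jet consists of
a collinear system, of mass $m_i\sim Q/\sqrt N$ and rapidity
$\pm Y\sim N^{-1/2}$, together with the soft particles inside a rigid
cone of radius $R$. A soft particle $k$ in a cone changes the jet's
$E-p_t$ by $E_k-|k_x|$. Soft particles outside the cones cluster only
among themselves. Eq.~(\ref{eq:D}) becomes
\begin{align}
  \label{eq:split}
  D&=\frac{QY^2}{2}+\frac{m_3^2+m_4^2}{Q}+D_s+\order{QN^{-3/2}},\\
  D_s&=\sum_{k\text{ in cones}}(E_k-|k_x|)+\sum_{k\text{ outside}}E_k
       -\sum_{\text{counted soft jets}}p_t .
\end{align}
The weight $e^{-\nu D}$ is now a product. The $Y$ integral gives
$\sqrt{\pi/N}$ and fixes the scattering angle at $90^\circ$. With the
two-body measure $d\hat\sigma=|\mathcal M|^2\,dY/(32\pi\hat s)$ we obtain
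\begin{equation}
  \label{eq:fact}
  \omega(N)=\frac1{16\pi}\sqrt{\frac\pi N}\,\sum_c
  \langle\mathcal M_c|\,\mathbf S\,|\mathcal M_c\rangle\;j_3\,j_4\,
  \big[1+\order{N^{-1/2}}\big].
\end{equation}
The label $c$ runs over flavours and helicities. $\mathcal M_c$ is the
$\overline{\text{MS}}$-subtracted $2\to2$ amplitude at $\hat s=Q^2$,
$\hat t=\hat u=-Q^2/2$, normalised to include initial-state averages and
symmetry factors. The $j_i=\int dm^2\,e^{-2Nm^2/Q^2}J_i(m^2)$ are the
standard inclusive jet functions. The colour matrix $\mathbf S$ is the
cross section for radiation from the four Wilson lines, weighted with
$e^{-\nu D_s}$.

Only $\mathbf S$ depends on $n$ and $R$. Since $D_s$ is homogeneous of
degree one in the soft momenta, $\mathbf S$ depends on $N$ only through
$\mu/\mu_s$. Its renormalisation-group equation therefore determines all
of its logarithms of $N$. Non-global and clustering effects enter only
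the constant terms, from two loops.

\subsubsection{Colour and the one-loop soft function}
\label{sec:colour}

Let $C_i$ be the Casimir of leg $i$, $\Ci=C_1+C_2$ and $\Co=C_3+C_4$.
Decompose the incoming pair into irreducible colour representations $r$,
on which $(\T_1+\T_2)^2=C_r$. Colour conservation gives
\begin{equation}
  \label{eq:colour}
  2\,\T_1\!\cdot\!\T_2=C_r-\Ci,\qquad
  2\,\T_3\!\cdot\!\T_4=C_r-\Co,\qquad
  (\T_1+\T_2)\!\cdot\!(\T_3+\T_4)=-C_r .
\end{equation}
A soft gluon in direction $\vec n$, at angles $\theta_i$ to the legs, is
emitted with density
\begin{equation}
  -a\,\frac{dE}{E}\frac{d\Omega}{2\pi}\sum_{i<j}\T_i\!\cdot\!\T_j\,A_{ij},
  \qquad
  A_{ij}=\frac{1-\cos\theta_{ij}}{(1-\cos\theta_i)(1-\cos\theta_j)} .
\end{equation}
We have $A_{12}=2/(1-n_z^2)$ and $A_{34}=2/(1-n_x^2)$. Because $D_s$ is
even in $n_x$ and in $n_z$, the four beam--jet dipoles can each be
replaced by their average, $1/[(1-n_x^2)(1-n_z^2)]$. Only the
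combinations in eq.~(\ref{eq:colour}) then occur, so the result is
diagonal in $r$. In terms of the gluon's transverse momentum $p$,
rapidity $y$ and azimuth $\phi$, the density is
\begin{equation}
  \label{eq:w}
  \begin{gathered}
  a\,\frac{dp}{p}\frac{dy\,d\phi}{2\pi}\,w_r,\qquad
  w_r=\Ci+\Co\,w_J-C_r\,u,\\
  w_J=\frac1{\sinh^2y+\sin^2\phi},\qquad u=w_J\sin^2\phi .
  \end{gathered}
\end{equation}

A single gluon has $D_s=Ee^{-g_0}$ inside the cones. Outside them it has
$D_s=E$ if $n=2$, and $D_s=Ee^{-g_1}$ if $n\ge3$, where
\begin{equation}
  g_0=-\ln\Big(1-\frac{|\cos\phi|}{\cosh y}\Big),\qquad
  g_1=-\ln\Big(1-\frac1{\cosh y}\Big).
\end{equation}
Let $\Iin$ and $\Iout$ denote integrals with measure $dy\,d\phi/2\pi$
over the two cones and over their complement. Appendix~\ref{app:soft}
shows that $\mathbf S(\mu_s)=1+a(\mu_s)\,s_r+\order{a^2}$, with
$s_r=s_r^{(2)}$ for $n=2$ and $s_r=s_r^{(2)}+\Delta_r$ for $n\ge3$, where
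\begin{subequations}
\label{eq:sexact}
\begin{align}
  s_r^{(2)}&=\frac{\pi^2}{24}\Ci-\Big(\frac{\pi^2}{8}+\ln^22\Big)\Co
     +\frac{\pi^2}{12}C_r+\Iin(\Ci-C_ru)\,g_0-\Co\Iout w_J\,g_0,\\
  \Delta_r&=\Iout w_r\,g_1 .
\end{align}
\end{subequations}
These integrals converge and are exact in $R$. With
$\lambda=\ln(2/R^2)$ and $\Lambda=\ln(8/R^2)$, and up to
$\order{R^4\ln R}$, they give
\begin{subequations}
\label{eq:sR}
\begin{align}
  s_r^{(2)}={}&\Ci\Big[\frac{\pi^2}{24}+R^2(\lambda+1)\Big]
   -\Co\Big[\frac{\lambda^2+\ln^22}{2}+\frac{5\pi^2}{24}-\frac{R^2}{4}\Big]
   \nonumber\\
   &+C_r\Big[\frac{\pi^2}{12}-\frac{R^2}{2}(\lambda+1)\Big],\\
  \label{eq:Delta}
  \Delta_r={}&\Ci\Big[\frac{3\pi^2}{4}-R^2(\Lambda+1)\Big]
   +\Co\Big[\frac{\Lambda^2+\ln^22}{2}+\frac{\pi^2}{12}-\frac{13R^2}{24}\Big]
   \nonumber\\
   &-C_r\Big[\frac{5\pi^2}{12}-\frac{R^2}{2}(\Lambda+2)\Big].
\end{align}
\end{subequations}
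For $H_T$ the sum of the two is
\begin{equation}
  \label{eq:sHT}
  s_r=\Ci\Big[\frac{19\pi^2}{24}-2R^2\ln2\Big]
  +\Co\Big[4\ln2\,\ln\frac2R-\frac{\pi^2}{8}-\frac{7R^2}{24}\Big]
  -C_r\Big[\frac{\pi^2}{3}-R^2\Big(\frac12+\ln2\Big)\Big].
\end{equation}

If jets are counted only above $p_{t,\min}$, the derivation is unchanged
at fixed $\kappa=\nu p_{t,\min}$. In $\Delta_r$ one replaces $g_1$ by
$\int_\kappa^\infty (dx/x)\,e^{-x\cosh y}(e^x-1)$.

\subsection{Treatment of the Z boson}
\label{sec:softZ}

The Z is not counted in $H_{T,n}$, so its whole energy enters
eq.~(\ref{eq:D}) and it must be soft. We therefore take $N\to\infty$ at
fixed
\begin{equation}
  \rho=\nu\mZ=2N\mZ/Q .
\end{equation}
As an indication of its size, $N=8$ and $Q=2$~TeV give $\rho\simeq0.7$.

The Z then belongs to the soft sector. Let $q_i$ be its coupling to leg
$i$. For an outgoing quark of definite helicity, weak isospin $I_3$ and
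electric charge $e_f$,
\begin{equation}
  q_i=\frac{e\,(I_3-e_f\sin^2\theta_W)}{\sin\theta_W\cos\theta_W}.
\end{equation}
The sign is reversed for the corresponding antiquark, and reversed for
an incoming leg. Gluons have $q_i=0$. Massless QCD conserves flavour and
chirality along each quark line, so a collinear system carries the
charge of its parent, and $\sum_iq_i=0$. Each Wilson line simply
acquires an Abelian factor. Eq.~(\ref{eq:fact}) holds with the same
$\mathcal M_c$ and $j_i$, and with a soft function
$\mathbf S^{\mathrm Z}$ whose final states contain one Z.

The Abelian factors commute with the colour ones, and the weight
$e^{-\nu(D_s+E_{\mathrm Z})}$ is a product. Hence all diagrams in which
the Z attaches to Wilson lines sum to $P_c\,\mathbf S$, where $P_c$ is
the lowest-order weighted emission probability. In the remaining
diagrams the Z attaches to a soft quark loop, cut or uncut. The colour
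trace of this loop vanishes unless at least two gluons attach to it,
which costs $a^2$. Therefore
\begin{equation}
  \label{eq:SZ}
  \mathbf S^{\mathrm Z}(\mu_s)=P_c(\rho)\,[1+a(\mu_s)\,s_r]+\order{\aEW a^2},
\end{equation}
where the coefficients of the omitted terms depend on $\rho$ but not
otherwise on $N$.

To calculate $P_c$, let $n_i=(1,\vec n_i)$ be the directions of the
legs. The current $\sum_i q_in_i^\mu/(n_i\cdot k)$ is conserved, so the
$k^\mu k^\nu/\mZ^2$ term in the polarisation sum drops out:
\begin{equation}
  P_c=-\sum_{i<j}q_iq_j\int\frac{d^3k}{(2\pi)^3\,E}\,
  \frac{n_i\cdot n_j}{(n_i\cdot k)(n_j\cdot k)}\,e^{-\nu E}.
\end{equation}
For a Z of velocity $\beta$, one Feynman parameter gives the angular
average
\begin{equation}
  \Big\langle\frac{E^2\,n_i\cdot n_j}{(n_i\cdot k)(n_j\cdot k)}\Big\rangle
  =\int_0^1\frac{n_i\cdot n_j\;dt}{1-\beta^2+2\beta^2t(1-t)\,n_i\cdot n_j}.
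\end{equation}
We need $n_i\cdot n_j=2$ for the pairs $12$ and $34$, and
$n_i\cdot n_j=1$ for the others. With $q_s=q_1+q_2$, $x=E/\mZ$ and
$\beta=\sqrt{1-1/x^2}$, the Abelian version of eq.~(\ref{eq:colour})
leads to
\begin{equation}
  \label{eq:P}
  P_c(\rho)=\frac1{2\pi^2}\int_1^\infty\frac{dx}{x}\,e^{-\rho x}
  \bigg[\Big(\sum_iq_i^2-2q_s^2\Big)\artanh\beta
  +\frac{2q_s^2}{\sqrt{2-\beta^2}}\artanh\frac{\beta}{\sqrt{2-\beta^2}}\bigg].
\end{equation}

\subsection{Evolution to all orders}

The scale dependence of the parton distributions at large $N$, of the
jet functions and of the amplitudes is known~\cite{BS,BNP,BNX,ADS,BN}:
\begin{subequations}
\label{eq:RG}
\begin{align}
  \frac{d\ln f_i}{d\ln\mu}&=-2C_i\gamma_KL+2\gamma_i,\\
  \frac{d\ln j_i}{d\ln\mu}&=4C_i\gamma_K\ln\frac{\mu}{\mu_j}+2B_i,
     \qquad B_i=\gamma_i-C_i\gamma_W,\\
  \label{eq:RGM}
  \frac{d\mathcal M}{d\ln\mu}&=\Big[\gamma_K\sum_{i<j}\T_i\!\cdot\!\T_j
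     \ln\frac{\mu^2}{-s_{ij}}
     +\sum_i\Big(\frac{C_i\gamma_W}{2}-\gamma_i\Big)\Big]\mathcal M .
\end{align}
\end{subequations}
Here $\gamma_K=a+\dots$ is the cusp anomalous dimension. The
coefficients of $\gamma_K$, $\gamma_i$ and $\gamma_W$ are in
appendix~\ref{app:coeffs}. Corrections to the dipole form
(\ref{eq:RGM}) start at three loops and lie beyond NNLL.

At $90^\circ$ we have $s_{12}=s_{34}=Q^2$, and the other four invariants
equal $-Q^2/2$. By eq.~(\ref{eq:colour}) the evolution is again diagonal
in $r$, and its phases cancel between amplitude and conjugate. Such a
sum over colour configurations is familiar at NLL~\cite{dFV}. It
survives at NNLL because the one-loop soft function is diagonal in the
same basis.

Let $H_{c,r}$ be the squared projection of $\mathcal M_c$ onto $r$. Then
\begin{equation}
  \frac{d\ln H_{c,r}}{d\ln\mu}
  =2\gamma_K\Big[(\Ci+\Co)\ln\frac Q\mu-C_r\ln2\Big]
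   +\sum_i(C_i\gamma_W-2\gamma_i).
\end{equation}
The hadronic cross section does not depend on $\mu$. With or without the
Z, the soft function must therefore obey
\begin{equation}
  \label{eq:RGS}
  \frac{d\ln S_r}{d\ln\mu}
  =\gamma_K\Big[2\bar C\ln\frac\mu{\mu_s}+d_r\Big]-\bar C\gamma_W,
  \qquad \bar C=\Ci-\Co,\quad d_r=2(C_r-\Co)\ln2 .
\end{equation}
We evolve the jet and soft functions from their natural scales to
$\mu_F=Q$, and obtain our main result,
\begin{equation}
  \label{eq:master}
  \boxed{\;\omega(N)=\frac1{16\pi}\sqrt{\frac\pi N}\sum_{c,r}
  P_c(\rho)\,H_{c,r}(Q)\,\big[1+a(\mu_j)\,c_J\big]\,
  \big[1+a(\mu_s)\,s_r\big]\,e^{\mathcal E_{c,r}}\;}
\end{equation}
where, with $B=B_3+B_4$ and all couplings evaluated at $\mu$,
\begin{equation}
  \label{eq:E}
  \mathcal E_{c,r}
  =\int_{\mu_j}^Q\frac{d\mu}{\mu}\Big[4\Co\gamma_K\ln\frac\mu{\mu_j}+2B\Big]
  +\int_{\mu_s}^Q\frac{d\mu}{\mu}
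   \Big[\gamma_K\Big(2\bar C\ln\frac\mu{\mu_s}+d_r\Big)-\bar C\gamma_W\Big].
\end{equation}
The constant $c_J$ is the sum of the two one-loop jet constants
(appendix~\ref{app:coeffs}). We write
$H_{c,r}(Q)=H^{(0)}_{c,r}[1+a(Q)\,h_{c,r}]$. The one-loop amplitudes that
determine $h_{c,r}$ are given, by colour and helicity, in ref.~\cite{KS}.
For pure dijet events, set $P_c=1$.

\subsection{Precision of the result}
\label{sec:precision}

With $\gamma_K$ and the running coupling at three loops, and $B$ and
$\gamma_W$ at two, eq.~(\ref{eq:master}) is NNLL accurate. The first
omitted terms are two-loop constants. At relative order $a^k$ they
multiply at most $L^{2k-4}$, so the terms from $L^{2k}$ down to
$L^{2k-3}$ are exact. In Z+jet production the prefactor
$P_cH^{(0)}_{c,r}$ is already NLO, and relative order $a^k$ means
N$^{k+1}$LO. The $gg\to gg$ channel has $P_c=0$. It first contributes
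through the remainder in eq.~(\ref{eq:SZ}), as one of the omitted
constants.

These statements concern the limit of large $N$ at fixed $\rho$ and $R$.
Logarithms of $\rho$ and $R$ are not resummed. Moreover, planar
three-jet events give power corrections of order $N^{-1/2}$ rather than
the usual $1/N$, and these need not be small at the LHC. For a
comparison with data one should add eq.~(\ref{eq:master}) to the exact
NNLO result and subtract its expansion through NNLO.

\section{Validation: analytic checks}
\label{sec:checks}

Eq.~(\ref{eq:RGS}) was deduced from the other factors in
eq.~(\ref{eq:fact}), whereas appendix~\ref{app:soft} calculates the soft
function directly. With $\ell=\ln(\mu_s/\mu)$, the direct result is
\begin{equation}
  \label{eq:Smu}
  S_r(\mu)=1+a\,\big[\bar C\ell^2-d_r\ell+s_r\big]+\order{a^2}.
\end{equation}
This satisfies eq.~(\ref{eq:RGS}) separately in the $\Ci$, $\Co$ and
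$C_r$ terms. In particular, the vanishing of $D_s$ on the transverse
plane produces no extra pole, as argued in section~\ref{sec:planar}.

If we remove the jets and set $\Co=C_r=0$, $\Ci=2C_F$ and $n=2$,
eq.~(\ref{eq:Smu}) becomes $1+aC_F(2\ell^2+\pi^2/12)$. This is the
Drell--Yan threshold soft function~\cite{BNX}.

The $\ln^2R$ terms of eq.~(\ref{eq:sR}) cancel in eq.~(\ref{eq:sHT}).
They must do so, because a gluon that leaves a narrow jet is still
counted in $H_T$, and its contribution to $D_s$ changes only by an
azimuthal factor.

Finally, for $\rho\ll1$ the bracket in eq.~(\ref{eq:P}) can be replaced
by its large-$x$ form, $\sum q_i^2\ln 2x-q_s^2\ln2$. This gives
$P_c\simeq\sum q_i^2\ln^2\!\rho/4\pi^2$, which is the double logarithm of
$Q/\mZ$ responsible for the NLO enhancement~\cite{RSS,BauerLange,Denner}.

\section{Results for Z+jet observables}
\label{sec:Z}

\subsection{$H_T$ at N$^3$LO}

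A single jet has $p_t\le\sqrt{\hat s}/2$. Events with the Born topology
therefore have $z\le1/4$, and contribute $\order{4^{-N}}$ to $\omega(N)$.
In moment space the NLO $K$-factor for $H_T$ thus grows exponentially
with $N$. The two-loop term that LoopSim estimates is exponentially
small as well. Eq.~(\ref{eq:master}) shows that such a jump happens only
once, since each later order brings at most a factor $aL^2$.

To expand eq.~(\ref{eq:master}), put $a=a(Q)$, $b=\beta_0/2$ and
$a(\mu)=a+b\,a^2\ln(Q/\mu)+\dots$. A superscript $(k)$ on an anomalous
dimension denotes its coefficient of $a^k$. Each term of the sum equals
its lowest-order value times
\begin{equation}
  \label{eq:N3LO}
  1+aF_1+a^2\Big(\frac12F_1^2+F_2+\text{const}\Big)+\order{a^3}.
\end{equation}
With $M=\ln(Q/\mu_j)=\frac12(L+\ln2)$, integration of eq.~(\ref{eq:E})
gives
\begin{subequations}
\begin{align}
  F_1={}&2\Co M^2+2B^{(1)}M+\bar CL^2+d_rL+h_{c,r}+c_J+s_r,\\
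  F_2={}&\tfrac23b\,\Co M^3+\big(2\gamma_K^{(2)}\Co+bB^{(1)}\big)M^2
        +\big(2B^{(2)}+b\,c_J\big)M\nonumber\\
     &+\tfrac13b\,\bar CL^3+\big(\gamma_K^{(2)}\bar C+\tfrac12b\,d_r\big)L^2
        +\big(\gamma_K^{(2)}d_r-\bar C\gamma_W^{(2)}+b\,s_r\big)L .
\end{align}
\end{subequations}
The term $aF_1$ is the threshold limit of the NNLO cross section. The
$a^2$ term contains every N$^3$LO logarithm, in every partonic channel.

As an example, take $ud\to ud\,\mathrm Z$ with left-handed quarks in the
colour antitriplet, which carries two thirds of their lowest-order rate.
Here $\Ci=\Co=8/3$ and $C_r=4/3$. In the notation of section~4.1 of
ref.~\cite{KS} the amplitude is proportional to
$-\frac23\mathcal C_1^{LL}+\mathcal C_2^{LL}$, and for $n_f=5$ this gives
\begin{equation}
  h=\frac{13}{18}+\frac{203\pi^2}{144}-\frac{\ln2}{6}\simeq14.52 .
\end{equation}
For $R=0.7$, eq.~(\ref{eq:sHT}) gives $s_r\simeq19.5$, and
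eq.~(\ref{eq:N3LO}) becomes
\begin{equation}
  1+a\Big(\frac43L^2+2L+36.3\Big)
   +a^2\Big(\frac89L^4+\frac{95}{27}L^3+52.9\,L^2+147\,L+\text{const}\Big).
\end{equation}
The last two logarithms have much the largest coefficients. They depend
on the one-loop constants, so an NLL calculation would not determine
them.

\subsection{The leading jet and the total effective mass}

Now let $Q=2p_{t,j1}$ or $Q=\Htot$. Transverse momentum conservation
gives, respectively,
\begin{equation}
  D=(E-p_t)_{j1}+(E-p_t)_{\text{recoil}},\qquad
  D=\sum_{\text{jets}}(E-p_t)+(E-p_t)_{\mathrm Z},
\end{equation}
where the recoil is everything other than the leading jet. A hard Z is
now allowed, and its mass matters at the jet scale. We therefore keep
\begin{equation}
  \chi=2N\mZ^2/Q^2
\end{equation}
fixed. In both cases $D\ge(E-p_t)_{\mathrm Z}\ge\mZ^2/2E_{\mathrm Z}$. The
weight of an event is thus at most $e^{-\chi/x}$, with
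$x=2E_{\mathrm Z}/Q$, and soft Z bosons are suppressed.

As in section~\ref{sec:planar}, the leading power comes from events with
two back-to-back hard directions. If the Z is alone in its direction, we
have the Born topology. The Z then acts as a colourless leg 4, with
$j_4=e^{-\chi}$, $C_4=B_4=0$ and $C_r=C_3$, and eqs.~(\ref{eq:RGS}) and
(\ref{eq:E}) apply with these values.

Otherwise the Z belongs to one of the two collinear systems of a dijet
event, whose jet function must be replaced. At lowest order the parent
is a quark or antiquark. If $m_i$ is the mass of the quark--Z system and
$\xi=\mZ^2/m_i^2$, the splitting probability is~\cite{QZ}
\begin{equation}
  \frac{q_i^2}{8\pi^2}\,dx\,\frac{d\xi}{\xi}
  \Big[\frac{1+(1-x)^2}{x}-\xi\Big],\qquad 0<\xi<x<1 .
\end{equation}
We write its weighted integral as $q_i^2X(\chi)$. For $p_{t,j1}$, the
leading jet is the one without the Z, and the quark--Z system adds
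$m_i^2/Q$ to $D$. Integrating over $x$,
\begin{equation}
  X_{j1}=\frac1{8\pi^2}\int_0^1\frac{d\xi}{\xi}\,e^{-\chi/\xi}
  \Big[-2\ln\xi-\frac{(1-\xi)(3+\xi)}{2}\Big].
\end{equation}
For $\Htot$, let $k_\perp$ be the relative momentum in the splitting, so
that $m_i^2=k_\perp^2/[x(1-x)]+\mZ^2/x$. Only its component
$k_\perp\cos\psi$ along the beam contributes to $D$. This replaces
$m_i^2$ by $m_i^2\cos^2\psi+(\mZ^2/x)\sin^2\psi$, so
\begin{equation}
  X_{\mathrm{tot}}=\frac1{8\pi^2}\int_0^1\!dx\int_0^x\frac{d\xi}{\xi}
  \Big[\frac{1+(1-x)^2}{x}-\xi\Big]\int_0^{2\pi}\frac{d\psi}{2\pi}\,
  e^{-\chi(\cos^2\psi/\xi+\sin^2\psi/x)} .
\end{equation}
At small $\xi$ the $\psi$ integral falls as $\sqrt\xi$, so this
converges. It is the suppression of eq.~(\ref{eq:gauss}) again.

Neither integral has a divergence that could mix the two topologies. The
new jet function has the single scale $\mu_j$. A soft gluon near its
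direction $n_i$ still adds $n_i\cdot k$ to $D$, so the collinear limits
of the soft measurement, and with them the soft anomalous dimension, are
unchanged. Scale independence then gives the new jet function the same
anomalous dimension as $j_i$. Hence
\begin{equation}
  \label{eq:NLL}
  \omega(N)=\frac1{16\pi}\sqrt{\frac\pi N}\,\bigg[
   e^{-\chi}\sum_{\text{Born}}H^{(0)}_c\,e^{\mathcal E_c}
  +X(\chi)\sum_{\text{dijet}}(q_3^2+q_4^2)\,H^{(0)}_{c,r}\,
   e^{\mathcal E_{c,r}}\bigg],
\end{equation}
where $H_c^{(0)}$ is the squared tree amplitude for Z+parton at
$90^\circ$ and $\mZ/Q\to0$. Each topology is resummed at NLL relative to
its own lowest order. For small $\chi$, $X\simeq\ln^2\!\chi/8\pi^2$, which
is the giant $K$-factor. To reach NNLL one would need, in particular,
the $\order{\as}$ jet functions containing a Z, which we have not
calculated.

\section{The number of jets in the sum}
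\label{sec:jets}

Ref.~\cite{RSS} related a badly behaved observable to a well behaved
reference observable through their difference at fixed order. Near
threshold there is an all-order counterpart. In eq.~(\ref{eq:master})
only $s_r$ depends on $n$. For each $c$ and $r$, in both dijet and Z+jet
events,
\begin{equation}
  \label{eq:ratio}
  K_n\equiv\frac{\omega_{c,r}[H_{T,n}]}{\omega_{c,r}[H_{T,2}]}
  =1+a(\mu_s)\,\Delta_r+\order{a^2(\mu_s)},\qquad n\ge3 .
\end{equation}
All threshold logarithms cancel, except in the scale of the coupling.
What distinguishes $H_T$ from $H_{T,2}$ is a large constant. Its
initial-state part, $3\pi^2\Ci/4$, arises because a central gluon costs
almost nothing once its $p_t$ is counted. For $R=0.7$,
\begin{equation}
  \Delta_r\simeq5.5\,\Ci+4.7\,\Co-2.9\,C_r ,
\end{equation}
so the final-state term is nearly as important as the initial-state one.
For quark--quark scattering with $\as=0.1$ we find
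$a\Delta_r\simeq0.74$ in the antitriplet and $0.56$ in the sextet. These
are asymptotic values, but they have the size seen in ref.~\cite{RSS}.
There the approximate NNLO/NLO ratio was $1.7$--$2$ for the full sums,
and close to $1$ for sums over two objects.

The observables $H_{T,3}$ and $H_T$ first differ in the $a^2$ term of
eq.~(\ref{eq:ratio}). We have not calculated this term in full. We can,
however, sum to all orders the part that comes from independent
emissions, each forming its own jet. After weighting with the $H_{T,2}$
measurement, these emissions are Poisson distributed. The mean number
outside the cones with transverse momentum above $p$ is
\begin{equation}
  G(p)=a\Iout w_r\int_p^\infty\frac{dp'}{p'}\,e^{-\nu p'\cosh y},
  \qquad\text{with}\qquad
  \int_0^\infty\! dp\;\nu\,e^{\nu p}\,G(p)=a\Delta_r .
\end{equation}
$K_\infty$ is the average of $e^{\nu\sum p_i}$, while $K_3$ is the average
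of $e^{\nu\max p_i}$. The probability that $\max p_i>p$ is
$1-e^{-G(p)}$, so
\begin{equation}
  K_\infty^{\text{ind}}=e^{a\Delta_r},\qquad
  K_3^{\text{ind}}=1+\int_0^\infty\!dp\;\nu\,e^{\nu p}\big(1-e^{-G(p)}\big)
  \;\le\;1+a\Delta_r .
\end{equation}
In this approximation the large constant exponentiates for $H_T$,
whereas for $H_{T,3}$ the higher orders together can only reduce it.
This supports the explanation proposed in ref.~\cite{RSS}. Correlated
emission and the clustering of soft gluons, which it omits, also
contribute at order $a^2$.

\section{Conclusions}

When a new topology causes a giant $K$-factor, an NNLO calculation, exact
or approximate, contains only one correction to the dominant term. We
have obtained the corrections to that term at all orders in the
threshold limit. For $H_T$ in Z+jet and dijet events,
eq.~(\ref{eq:master}) is NNLL accurate, and eq.~(\ref{eq:N3LO}) gives the
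N$^3$LO Z+jet cross section at leading power, up to a term without
threshold logarithms. For $p_{t,j1}$ and $\Htot$, eq.~(\ref{eq:NLL}) is
NLL accurate.

Three facts made the $H_T$ result simple. Planar multijet events reach
threshold but are power suppressed. The Z is soft, and its emission
factorises through relative order $\as$. At $90^\circ$, the evolution
and the one-loop soft function are diagonal in the same colour basis.

The method is complementary to LoopSim and to fixed-order calculations,
which allow arbitrary cuts and include the power corrections that we
neglect. We have not carried out the matching to NNLO, and so make no
claim about the size of the N$^3$LO correction at LHC energies. That
matching and the two-loop soft constant are the natural next steps. The
logarithms given here will also provide a check on an NNLO calculation
of Z+2 jets.

\appendix

\section{The one-loop soft function}
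\label{app:soft}

\subsection{Divergent parts}

We follow the common strategy of subtracting simpler measurements that
have the same collinear limits (see e.g.\ ref.~\cite{KWZ}). For the $\Ci$
and $C_r$ terms of eq.~(\ref{eq:w}) we use $D_s=E$. For the $\Co$ term we
use $D_s=E-|k_x|$.

In $4-2\epsilon$ dimensions the virtual graphs are scaleless. In the
real ones, $dp/p$ acquires a factor
$e^{\gamma_E\epsilon}(\mu/p)^{2\epsilon}/\Gamma(1-\epsilon)$, and $\phi$ is
averaged with a weight proportional to $|\sin\phi|^{-2\epsilon}$. For
$D_s=pf(y,\phi)$ the $p$ integral gives $\mathcal Nf^{2\epsilon}$, where
\begin{equation}
  \mathcal N=e^{\gamma_E\epsilon}(\mu\nu)^{2\epsilon}
  \frac{\Gamma(-2\epsilon)}{\Gamma(1-\epsilon)}
  =-\frac1{2\epsilon}\exp\Big[-2\epsilon(\ell-\ln2)
    +\frac{\pi^2\epsilon^2}{4}+\order{\epsilon^3}\Big].
\end{equation}
The angular integral for the $\Ci$ term is
\begin{equation}
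  \int dy\,\cosh^{2\epsilon}y
  =\frac{\sqrt\pi\,\Gamma(-\epsilon)}{\Gamma(\frac12-\epsilon)}
  =-\frac1\epsilon\exp\Big[-2\epsilon\ln2-\frac{\pi^2\epsilon^2}{6}
   +\order{\epsilon^3}\Big].
\end{equation}
For the $\Co$ term we measure $p$ and $y$ with respect to the jet axis.
The integral is then $\int dy\,e^{-2\epsilon|y|}=1/\epsilon$.

The $C_r$ term has no collinear singularity. Let
$n_\perp=\sin\phi/\cosh y$ be the component of $\vec n$ normal to the
scattering plane. Integrating over the azimuth about this normal gives,
for any function $F$,
\begin{equation}
  \int\frac{dy\,d\phi}{2\pi}\,u\,F(|n_\perp|)
  =\int\frac{d\Omega}{2\pi}\frac{n_\perp^2F(|n_\perp|)}{(1-n_x^2)(1-n_z^2)}
  =4\int_0^1\frac{t\,F(t)\,dt}{1+t^2}.
\end{equation}
To first order in $\epsilon$ we need $F(t)=-(1-2\epsilon\ln2t)$, for which
the integral is $-2\ln2\,(1-2\epsilon\ln2)-\pi^2\epsilon/6$.

Multiplying the three results by $\mathcal N$ and removing the poles
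leaves
\begin{equation}
  \Ci\Big[\ell^2+\frac{\pi^2}{24}\Big]
  -\Co\Big[(\ell-\ln2)^2+\frac{\pi^2}{8}\Big]
  +C_r\Big[-2\ell\ln2+\frac{\pi^2}{12}\Big].
\end{equation}
The difference between the true and subtracted measurements is finite in
four dimensions. It follows from
$\int(dE/E)\,(e^{-\nu Ev}-e^{-\nu Ev'})=\ln(v'/v)$. Adding it gives
eqs.~(\ref{eq:sexact}) and (\ref{eq:Smu}).

\subsection{Dependence on the jet radius}

In a cone, put $(y,\phi)=t\,(\cos\psi,\sin\psi)$. Then
$\Iin=\int_0^R2t\,dt\,\langle\cdots\rangle$, where the brackets average
over $\psi$. Up to $\order{t^4}$,
\begin{equation}
\begin{aligned}
  t^2w_J&=1-\tfrac13t^2\cos2\psi, &
  g_0&=\ln\frac2{t^2}+t^2\Big(\frac14+\frac{\cos2\psi}{6}\Big),\\
  u&=\sin^2\psi\,\big(1-\tfrac13t^2\cos^2\psi\big),\quad &
  g_1&=\ln\frac{2}{t^2\cos^2\psi}+\frac5{12}t^2\cos^2\psi .
\end{aligned}
\end{equation}
We have $\langle\ln\cos^2\psi\rangle=-2\ln2$ and
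$\langle\cos2\psi\,\ln\cos^2\psi\rangle=1$. Hence, to order $R^2$,
\begin{equation}
  \Iin g_0=2\Iin ug_0=R^2(\lambda+1),\quad
  \Iin g_1=R^2(\Lambda+1),\quad
  \Iin ug_1=\frac{R^2}{2}(\Lambda+2).
\end{equation}

We obtain each $\Iout$ by subtracting $\Iin$ from the integral over all
directions. At fixed $y$, the azimuthal averages of $w_J$ and $u$ are
$1/(|\sinh y|\cosh y)$ and $1-|\tanh y|$. Two of the full integrals are
\begin{align}
  \int dy\,g_1&=\int_0^1\!dv\int\frac{dy}{\cosh y-v}
   =\int_0^1\!dv\,\frac{2\arccos(-v)}{\sqrt{1-v^2}}=\frac{3\pi^2}{4},\\
  \int dy\,(1-|\tanh y|)\,g_1
   &=\frac{3\pi^2}{4}+2\int_0^1\frac{dv}{v}\ln(1-v)=\frac{5\pi^2}{12}.
\end{align}

The integrals with $w_J$ need a regulator $\eta\to0^+$, which cancels in
the difference. For $w_Jg_0$ we insert $e^{-\eta g_0}$. With
$v=1-|n_x|$,
\begin{equation}
\begin{aligned}
  \text{all directions:}&\quad
  -2\int_0^1\!dv\,\frac{v^{\eta-1}\ln v}{2-v}
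  =\frac1{\eta^2}+\frac{\pi^2}{12}-\frac{\ln^22}{2},\\
  \text{cones:}&\quad
  \int_\lambda^\infty\! dv\,v\,e^{-\eta v}+\frac{R^2}{4}
  =\frac1{\eta^2}-\frac{\lambda^2}{2}+\frac{R^2}{4}.
\end{aligned}
\end{equation}
For $w_Jg_1$ we insert $v^\eta$, where now $v=|\tanh y|$, and use
$\ln\langle|\cos\psi|^\eta\rangle=-\eta\ln2+\pi^2\eta^2/24+\order{\eta^3}$:
\begin{equation}
\begin{aligned}
  \text{all directions:}&\quad
  2\int_0^1\!dv\,v^{\eta-1}\ln\frac{1+\sqrt{1-v^2}}{v^2}
  =\frac4{\eta^2}+\frac{2\ln2}{\eta}+\ln^22-\frac{\pi^2}{12},\\
  \text{cones:}&\quad
  2(\ln2-2\partial_\eta)\frac{R^\eta\langle|\cos\psi|^\eta\rangle}{\eta}
  +\frac{13R^2}{24}\\
  &\qquad=\frac4{\eta^2}+\frac{2\ln2}{\eta}+\frac{\ln^22-\Lambda^2}{2}
   -\frac{\pi^2}{6}+\frac{13R^2}{24}.
\end{aligned}
\end{equation}
Inserting the differences into eq.~(\ref{eq:sexact}) gives
eq.~(\ref{eq:sR}).

\section{Known coefficients}
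\label{app:coeffs}

In powers of $a=\as/\pi$, with $\beta_0=\frac{11}3C_A-\frac23n_f$, the
coefficients in eq.~(\ref{eq:RG}) are~\cite{BS,BNP,BNX,BN}
\begin{align}
  \gamma_K^{(1)}&=1,\qquad \gamma_q^{(1)}=\tfrac34C_F,\qquad
  \gamma_g^{(1)}=\tfrac14\beta_0,\qquad \gamma_W^{(1)}=0,\nonumber\\
  \gamma_K^{(2)}&=C_A\Big(\frac{67}{36}-\frac{\pi^2}{12}\Big)-\frac5{18}n_f,
  \nonumber\\
  16\gamma_q^{(2)}&=C_F^2\Big(\frac32-2\pi^2+24\zeta_3\Big)
   +C_FC_A\Big(\frac{17}6+\frac{22\pi^2}9-12\zeta_3\Big)
   -C_Fn_f\Big(\frac13+\frac{4\pi^2}9\Big),\nonumber\\
  16\gamma_g^{(2)}&=C_A^2\Big(\frac{32}3+12\zeta_3\Big)-\frac83C_An_f-2C_Fn_f,
  \nonumber\\
  16\gamma_W^{(2)}&=C_A\Big(-\frac{808}{27}+\frac{11\pi^2}9+28\zeta_3\Big)
   +n_f\Big(\frac{112}{27}-\frac{2\pi^2}9\Big).
\end{align}
The three-loop cusp coefficient is in ref.~\cite{MVV}. It does not enter
eq.~(\ref{eq:N3LO}). A quark jet and a gluon jet contribute to $c_J$,
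respectively~\cite{BS,BNP},
\begin{equation}
  C_F\Big(\frac74-\frac{\pi^2}6\Big),\qquad
  C_A\Big(\frac{67}{36}-\frac{\pi^2}6\Big)-\frac5{18}n_f .
\end{equation}

\end{document}
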